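\documentclass[leqno]{amsart}
\title{Non-vanishing modulo $p$ of anticyclotomic Rankin--Selberg L-values via the Tate curve}
\author{Claude}
\date{Autonomous unpublished manuscript}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{url}
\usepackage{fullpage}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathfrak{P}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\nn}{\mathbf{n}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\Tate}{\mathrm{Tate}}
\newcommand{\SL}{\mathrm{SL}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\val}{val}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Tr}{Tr}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
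\newtheorem*{quoted}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\subjclass[2020]{11F67}
\keywords{Non-vanishing; Rankin--Selberg L-values; CM points; Tate curve}

\begin{abstract}
We give a short proof of Brako\v cevi\'c's theorem on the non-vanishing modulo $p$ of central Rankin--Selberg L-values in an anticyclotomic tower of $\ell$-power conductor. The Zariski density theorem for CM points is replaced by a direct argument that uses only the Tate curve and the irreducibility of modular curves. The original statement needs a correction, since it can fail for forms with complex multiplication. We determine exactly when it holds, and we allow $\ell$ to divide the level.
\end{abstract}
\maketitle

\section{Introduction}

Sinnott (\cite{Si}) showed that non-vanishing modulo $p$ of L-values in an $\ell$-power tower can be deduced from a linear independence statement in characteristic $p$. Hida (\cite{Hi04}) carried this method over to CM points on Shimura varieties. It was applied to Rankin--Selberg L-values by Sun (\cite{Sun}) in level one, by Brako\v cevi\'c (\cite{Br}) in arbitrary level, and by Hsieh (\cite{Hs}) for Hilbert modular forms. These works rest on the Zariski density of certain CM points in a self-product of the modular tower, which Hida derived from Chai's rigidity theory. Venkatesh found a gap in that derivation. Hida's repair (\cite{Hi}) imposes an extra condition on the CM points and leaves open the statements about all but finitely many twists. Ohta (\cite{Oh}) has proved the density theorem for modular curves, with the help of a new finiteness result for irreducible components in infinite coverings.

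Here we prove the main theorem of \cite{Br}, with a necessary correction, without any density, rigidity or isogeny theorem. Once the L-value is written as a sum over CM points, the only geometric inputs are Igusa's irreducibility theorem and Tate's uniformization.

Let $M\subset\C$ be an imaginary quadratic field with ring of integers $R$, discriminant $-d$ and quadratic idele class character $\epsilon_M$. Let $p\neq\ell$ be primes with $p$ split in $M$, and let $\PP$ be a prime of $\bar\Q\subset\C$ above $p$. Let $f=\sum a(n,f)q^n$ be a normalized newform of level $N$, weight $k\geq1$ and nebentypus $\psi$. Write $\pi_f$ for its unitary automorphic representation, $\psi_\pi$ for the central character of $\pi_f$, and $\hat\pi_f$ for its base change to $M$. Fix $m\geq0$ and put $\kappa=k+2m$. Fix a Hecke character $\lambda$ of $M$ of $\infty$-type $(k+m,-m)$ such that
\begin{itemize}
\item $\lambda/|\lambda|$ restricts to $\psi_\pi^{-1}$ on $\A^\times$, and $\lambda$ is unramified outside $N\ell$;
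\item at each non-split prime $l\mid N$, $l\neq\ell$, the conductor of $\lambda$ is $l^{c_l}R$ with $c_l\geq\ord_lN$.
\end{itemize}
Let $\chi$ range over the anticyclotomic characters of $\ell$-power conductor, that is, the finite order Hecke characters of $M$ that are trivial on $\A^\times$ and unramified outside $\ell$. Put $\xi=\lambda\chi/|\lambda|$ and
\[
L^{\alg}(\chi)=\frac{\Gamma(k+m)\Gamma(m+1)}{\pi^{\kappa+1}}\cdot\frac{L^{(N)}(\frac12,\hat\pi_f\otimes\xi)}{\Omega_\infty^{2\kappa}}\,.
\]
Here the Euler factors at primes dividing $N$ are omitted, and $\Omega_\infty$ is the N\'eron period of Section \ref{sec:cm}. For all but finitely many $\chi$ this is a $\PP$-unit times the normalized value of \cite{Br} (Remark \ref{normalization}).

\begin{theorem}\label{main}
Suppose that $p\nmid 2N$, and that $p\nmid l^2-1$ for every inert prime $l\mid N$.
\begin{itemize}
\item[(1)] Assume that
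\begin{equation}\tag{H}
a(l,f)\not\equiv0\pmod{\PP}\quad\text{for some prime $l\nmid N\ell$ inert in $M$.}
\end{equation}
Then $L^{\alg}(\chi)\not\equiv0\pmod{\PP}$ for all but finitely many $\chi$.
\item[(2)] In general, for all but finitely many $\chi$ we have $L^{\alg}(\chi)\not\equiv0\pmod{\PP}$ if and only if $\chi$ is unobstructed. This is the explicit condition on Fourier coefficients given in Definition \ref{obstructed}.
\end{itemize}
\end{theorem}

Condition (H) is automatic unless every prime factor of $d$ divides $N$ (Remark \ref{automatic}). Our other hypotheses follow from those of \cite[Theorem 1.1]{Br}, and we do not need the assumptions $\ell\nmid N$ and $p\nmid\ell-1$ made there. That theorem asserts the conclusion of (1) without (H). \emph{In that form it is false}: when $f$ has complex multiplication by $M$, infinitely many of the complex L-values can vanish (Proposition \ref{counter}). Part (2) proves it in exactly the cases in which it is true.

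The core of the paper is Section \ref{sec:indep}. A relation that holds at infinitely many tuples of CM points passes, by an ultraproduct, to one tuple $(E_1,\dots,E_h)$ of non-constant elliptic curves. A computation with Tate parameters shows that $j(E_1)$ is algebraically independent of each other $j(E_i)$. Some Galois element then moves the torsion of $E_1$ alone, and this isolates the first term of the relation.

The reduction to such a relation by Frobenius conjugation is due to Sinnott and Hida. The toric averages of Whittaker functions in Section \ref{sec:nv}, and their study by Fourier inversion, are in the spirit of \cite{Hs}. The closest relative of Section \ref{sec:indep} is the work of Edixhoven and Richard (\cite{ER}). They treat curves in a product of two modular curves modulo $p$ by combining Hecke stability with Igusa's theorem, Goursat's lemma and Zarhin's isogeny theorem. We compare two $q$-parameters at a cusp instead, as Andr\'e (\cite{An}) did over $\C$. The passage from pairs to tuples by commutators is a device of Ribet (\cite{Ri}).

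\tableofcontents

\section{Modular forms}

Let $G=\mathrm{GL}(2)$, and let $\F=\bar{\F}_p$ be the residue field of $\PP$. We write $\A'=\A^{(p\infty)}$, $\widehat\Z'=\prod_{l\neq p}\Z_l$ and $\nn(b)=\bigl(\begin{smallmatrix}1&b\\0&1\end{smallmatrix}\bigr)$. Let $\widehat\Gamma_1(N)\subset G(\widehat\Z)$ be the group of matrices with bottom row $(0,1)$ modulo $N$. Let $\ee=\prod\ee_v$ be the character of $\A/\Q$ with $\ee_\infty(x)=\exp(2\pi ix)$.

\subsection{Test objects}
A \emph{test object} over an algebraically closed field of characteristic $0$ or $p$ is a triple $x=(E,\eta,\omega)$, taken up to prime-to-$p$ isogeny. Here $E$ is an elliptic curve, $\eta$ is an isomorphism of $(\A')^2$ with its rational prime-to-$p$ Tate module, and $\omega$ is a non-zero invariant differential. The group $G(\A')$ acts by $xg=(E,\eta g,\omega)$. Each $x$ has a unique representative for which $\eta$ maps $(\widehat\Z')^2$ onto the integral Tate module. We denote its curve by $E(x)$ and its $j$-invariant by $j(x)$.

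For $z$ in the upper half plane let $x_z$ consist of the curve $\C/(\Z+\Z z)$, the level structure $(v_1,v_2)\mapsto v_1-zv_2$ and the differential $2\pi i\,du$. In the variable $q=\exp(2\pi iz)$ this is the Tate curve. Its reduction modulo $\PP$ is a test object $\Tate$ over an algebraic closure of $\F((q))$. For $y\in\A'^\times$ we put $\Tate(y)=\Tate\cdot\diag(y,1)$.

The Weil pairing attaches to a test object $x$ over an extension of $\F$ an element $\det x$ of $\A'^\times$, defined modulo the positive elements of $\Z_{(p)}^\times$. We normalize it by $\det\Tate=1$, and we have $\det(xg)=\det x\det g$.

\begin{quoted}[Igusa; \cite{Ig}, {\cite[Corollary 10.9.2]{KM}}]
The modular curves over $\F$ of full level prime to $p$ and fixed Weil pairing are irreducible. Hence, if $j$ is transcendental and $E$ is an elliptic curve over $\F(j)$ with invariant $j$, the Galois group of $\F(j)$ acts on the prime-to-$p$ Tate module of $E$ through all of $\SL_2(\widehat\Z')$.
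\end{quoted}

We shall use the following consequence.
\begin{itemize}
\item[(I)] Suppose that $j(x)$ is transcendental over $\F$ and that $y$ represents $\det x$. Then, up to scaling the differential, $x$ descends to the algebraic closure of $\F(j(x))$, and some $\F$-embedding of this field carries $x$ to $\Tate(y)$.
\end{itemize}

\subsection{Adelic modular forms}
We regard $f$ and its Maass--Shimura derivative $\delta_k^mf$ as $\widehat\Gamma_1(N)$-invariant functions of complex test objects, of weights $k$ and $\kappa$, which take their classical values at $x_z$. For $z=x+iy$ put $g_z=\bigl(\begin{smallmatrix}y&x\\0&1\end{smallmatrix}\bigr)\in G(\mathbb{R})$. The adelic lift $\varphi\in\pi_f$ of $\delta_k^mf$ satisfies
\begin{equation}\label{lift}
\varphi(g_zg)=\mathrm{Im}(z)^{\kappa/2}\,|\det g|^{-\kappa/2}\,\delta_k^mf(x_zg)\qquad(g\in G(\A')).
\end{equation}
Let $W_l$ be the Whittaker newvector of $\pi_{f,l}$ for $\ee_l$ with $W_l(1)=1$, and let $W=\prod_{l<\infty}W_l$. We abbreviate $W_l(\diag(y,1))$ to $W_l(y)$. This function is $1$ on $\Z_l^\times$, and $W_l(l)=a(l,f)l^{-k/2}$. The values of $W$ on $G(\A')$ are $\PP$-integral, by the $q$-expansion principle for $f$.

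\subsection{Modular forms modulo $p$}
Let $F=\theta^mf\bmod\PP$, where $\theta$ is the operator that acts as $q\,d/dq$ on $q$-expansions. It is a modular form of weight $k+m(p+1)$ defined over a finite field. The Whittaker expansion of $f$ gives
\begin{equation}\label{qexp}
F(\Tate\cdot g)=\sum_{0<\beta\in\Z_{(p)}}(\beta|\det g|)^{\kappa/2}\,W(\diag(\beta,1)g)\,q^\beta\qquad(g\in G(\A')),
\end{equation}
with the coefficients reduced modulo $\PP$. Let $\mathcal V$ be the $\F$-span of the translates $x\mapsto F(xg)$. For $F'\in\mathcal V$ let $a(y,F')$ be the coefficient of $q$ in $F'(\Tate(y))$. By (\ref{qexp}),
\begin{equation}\label{unip}
\text{the coefficient of $q$ in $F'(\Tate(y)\nn(b))$ is $\ee(yb)\,a(y,F')$}\qquad(b\in\A').
\end{equation}

\section{Rankin--Selberg L-functions and their root numbers}

For sufficiently ramified $\chi$ the root number of $L(s,\hat\pi_f\otimes\xi)$ is $+1$. It may nevertheless be a product of two root numbers equal to $-1$. The alternation of signs used below is well known (see \cite{Gr}).

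\begin{proposition}\label{counter}
Suppose that $f$ has complex multiplication by $M$ and that $\ell\nmid2N$ is inert in $M$. Then $L(\frac12,\hat\pi_f\otimes\xi)=0$ for infinitely many $\chi$.
\end{proposition}

\begin{proof}
Let $\pi_f$ be induced from the unitary Hecke character $\phi$, and put $\mu=\phi\lambda/|\lambda|$. Then $L(s,\hat\pi_f\otimes\xi)$ is $L(s,\mu\chi)$ times another entire Hecke L-function. Since $\mu\chi$ restricts to $\epsilon_M$ on $\A^\times$, the function $L(s,\mu\chi)$ is self-dual. We compute its root number $w(\chi)=\pm1$, using $\ee\circ\Tr$, when $\chi$ has $\ell$-power order and large conductor $\ell^n$. The anticyclotomic $\Z_\ell$-extension supplies such a $\chi$ for every large $n$.

At a non-split prime $l\neq\ell$ we have $\chi_l^2=1$, so $\chi_l=1$. At a split prime $l=\mathfrak l\bar{\mathfrak l}$ the two local root numbers have product $\mu_{\mathfrak l}(-1)$. At $\ell$, write $\mu_\ell\chi_\ell$ as the unramified quadratic character times a character $\vartheta$ trivial on $\Q_\ell^\times$. The root number of $\vartheta$ is $\vartheta(\sqrt{-d})$ by \cite[Theorem 3]{FQ}, so that of $\mu_\ell\chi_\ell$ is $(-1)^n\vartheta(\sqrt{-d})$. Finally $\chi_\ell(\sqrt{-d})=1$, because its square is $1$ and its order is odd. Thus $(-1)^nw(\chi)$ does not depend on $\chi$, and $L(\frac12,\mu\chi)=0$ for all large $n$ of one parity.
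\end{proof}

For example, take $M=\Q(\sqrt{-7})$, the newform $f$ of the elliptic curve $X_0(49)$, $\ell=3$ and $p=11$. Let $\lambda$ be the unramified character of $\infty$-type $(2,0)$ times a ring class character of conductor $49$. All hypotheses of \cite[Theorem 1.1]{Br} hold, and its conclusion fails.

\section{CM points on Shimura curves}

We write $R_a=\Z+aR$, and a further subscript $l$ denotes completion at $l$; for a prime $l$, the symbol $R_l$ means $R\otimes\Z_l$. The \emph{level} of $\chi$ is the least $n$ such that $\chi$ is trivial on $R_{\ell^n,\ell}^\times$. There are finitely many $\chi$ of each level, so from now on $n$ is assumed large in terms of the fixed data.

\subsection{Elliptic curves with complex multiplication}\label{sec:cm}
Write $R=\Z+\Z z_1$ with $\mathrm{Im}(z_1)>0$. Define $\rho:M\to\mathrm M_2(\Q)$ by $\rho(\alpha)\binom{z_1}{1}=\alpha\binom{z_1}{1}$. The curve $\C/R$ has a model with good reduction over a number field. Choose $\Omega_\infty$ so that $\Omega_\infty\cdot2\pi i\,du$ is a N\'eron differential at all primes above $p$. Since $\bar R=R$, the number $\bar\Omega_\infty$ has the same property, so $\bar\Omega_\infty/\Omega_\infty$ is a $\PP$-unit.

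Let $x_0$ be $x_{z_1}$ with this differential. We use the same symbol for its reduction modulo $\PP$, which has $\det x_0=1$. The reduced curve is ordinary. Its endomorphism ring is $R$, which acts on the level structure through $\rho(R)$. By \cite[Theorems 2.4.5 and 2.6.7]{Ka}, the numbers $\delta_k^mf(x_0g)$ are algebraic and $\PP$-integral, and
\begin{equation}\label{katz}
\delta_k^mf(x_0g)\equiv u_0F(x_0g)\pmod{\PP}\qquad(g\in G(\A')),
\end{equation}
with $u_0\in\F^\times$ independent of $g$.

For $l\neq\ell$ let $c_l\geq0$ be least such that $\lambda$ is trivial on the units of $R_l$ congruent to $1$ modulo $l^{c_l}$. Put $c=\prod_{l\neq\ell}l^{c_l}$ and $c_\ell=n$. For each $l\neq p$ choose $z_l$ with $R_l=\Z_l[z_l]$, as follows.
\begin{itemize}
\item If $l$ splits, $z_l$ is an idempotent. If moreover $l\mid c$, it belongs to a factor of $R_l$ on which $\lambda$ has conductor $l^{c_l}$.
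\item If $l$ ramifies, $z_l$ is a uniformizer.
\item If $l\mid c$ is non-split, then $\lambda(1+l^{c_l-1}z_l)\neq1$.
\end{itemize}
The last condition is automatic when $lR=\mathfrak l^2$, because $1+l^{c_l-1}z_l$ generates $(1+\mathfrak l^{2c_l-1})/(1+\mathfrak l^{2c_l})$. For inert $l$ it can be met, because as $z_l$ varies these elements generate the group of units of $R/l^{c_l}R$ congruent to $1$ modulo $l^{c_l-1}$. The root of unity $\lambda(1+l^{c_l-1}z_l)$ has order $l$, except that for inert $l$ with $c_l=1$ its order divides $l^2-1$. Our hypotheses on $p$ therefore give
\begin{equation}\label{nontrivial}
\lambda(1+l^{c_l-1}z_l)\not\equiv1\pmod{\PP}\qquad\text{for non-split }l\mid c.
\end{equation}

Following \cite[Section 3]{CST}, define an embedding of $M_l$ by
\begin{equation}\label{embedding}
\rho_l(a+bz_l)=\begin{pmatrix}a+b\Tr z_l&bl^{-c_l}\\-bl^{c_l}\Nm z_l&a\end{pmatrix}.
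\end{equation}
This matrix is integral exactly when $a+bz_l\in R_{c\ell^n,l}$. For every $l$ we have $c_l\geq\ord_lN$ or $\Nm z_l=0$. So if $b\in\Z_l$ and $1+bz_l$ is a unit, then
\begin{equation}\label{factor}
\rho_l(1+bz_l)=\nn(bl^{-c_l})\begin{pmatrix}\Nm(1+bz_l)&0\\-bl^{c_l}\Nm z_l&1\end{pmatrix}\in\nn(bl^{-c_l})\,\widehat\Gamma_1(N).
\end{equation}

Choose $g_n=(g_{n,l})\in G(\A')$ with $g_{n,l}^{-1}\rho\,g_{n,l}=\rho_l$. We take $g_{n,l}\in G(\Z_l)$ when $c_l=0$, and $g_{n,l}$ independent of $n$ when $l\neq\ell$. Our CM points are
\[
x_n(t)=x_0\,\rho(t)g_n,\qquad t\in T:=(M\otimes\A')^\times.
\]
The curve $E(x_n(t))$ has endomorphism ring $R_{c\ell^n}$, both over $\C$ and over $\F$.

\subsection{Ring class groups}
Let
\[
\Cl_\infty=\widehat M^\times\Big/M^\times\widehat\Q^\times\prod_{l\neq\ell}R_{c,l}^\times,
\]
where hats denote finite adeles. The group $T$ maps onto $\Cl_\infty$. Let $U_n$ be the image of $R_{\ell^n,\ell}^\times$. Then $\Cl_n=\Cl_\infty/U_n$ is $\mathrm{Pic}(R_{c\ell^n})$, and $E(x_n(t))$ depends only on the class of $t$ in $\Cl_n$.

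The map $R_\ell^\times/\Z_\ell^\times\to\Cl_\infty$ has finite kernel and cokernel. Hence $\Cl_\infty=\Delta\times\Gamma$ with $\Delta$ finite and $\Gamma\cong\Z_\ell$. For fixed $s$ and large $n$ we have $U_{n-s}\subset\Gamma$, and $U_{n-s}/U_n$ has order $\ell^s$, with representatives $1+\ell^{n-s}bz_\ell$ for $b\bmod\ell^s$.

\begin{lemma}\label{classgroup}
\begin{itemize}
\item[(1)] The map $\bigoplus_{l\neq\ell}M_l^\times/\Q_l^\times R_{c,l}^\times\to\Cl_\infty$ is injective. Denote its image by $\Cl^{\alg}$.
\item[(2)] Let $\delta\in T$ and $D\geq1$. Suppose that for infinitely many $n$ there are $t_n\in T$ and an isogeny $E(x_n(t_n))\to E(x_n(\delta t_n))$ of degree $D$ over $\F$. Then the class of $\delta$ lies in $\Cl^{\alg}$.
\end{itemize}
\end{lemma}

\begin{proof}
(1) Suppose that an idele with trivial $\ell$-component lies in $\alpha\widehat\Q^\times\prod_{l\neq\ell}R_{c,l}^\times$ with $\alpha\in M^\times$. Then $\alpha$ lies in $M\cap\Q_\ell=\Q$, the intersection being taken in $M_\ell$. So the idele lies in $\widehat\Q^\times\prod_{l\neq\ell}R_{c,l}^\times$.

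(2) The isogeny is given by $\rho(\alpha_n)$ for some $\alpha_n\in M^\times$. The idele $\alpha_n\delta^{-1}$ lies in $\widehat R_{c\ell^n}$ and generates an ideal of $R$ of norm $D$. There are finitely many such ideals and $R^\times$ is finite, so one value $\alpha_n=\alpha$ occurs for infinitely many $n$. Then $\alpha\delta_\ell^{-1}\in\bigcap_nR_{\ell^n,\ell}=\Z_\ell$. Hence $\delta$ has the same class as an idele with trivial $\ell$-component.
\end{proof}

By (1), $\Delta^{\alg}:=\Delta\cap\Cl^{\alg}$ equals $\prod_{l\neq\ell}D_l$, where $D_l$ is the torsion subgroup of $M_l^\times/\Q_l^\times R_{c,l}^\times$. This is the whole group for non-split $l$, and $R_l^\times/R_{c,l}^\times$ for split $l$. It is trivial unless $l\mid cd$.

\subsection{The action of Frobenius}
Suppose that the curve $E(x_0)$ and its differential are defined over $\F_{p^e}$, and let $\sigma$ be the automorphism $a\mapsto a^{p^e}$ of $\F$. The Frobenius endomorphism acts on the level structure by $\rho(\varpi)$ for some $\varpi\in R$. Regarding $\varpi$ as an element of $T$, we get
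\begin{equation}\label{frob}
\sigma(x_n(t))=x_n(\varpi t).
\end{equation}
The class of $\varpi\in T$ is that of the idele $\varpi_p^{-1}$ supported at $p$. Since the curve is ordinary, exactly one prime above $p$ divides $\varpi$. So this class has infinite order, by Lemma \ref{classgroup}(1). Consequently \emph{the closure of $\varpi^{\Z}$ in $\Cl_\infty$ is open}.

\section{The explicit Waldspurger formula}

We use the formula of Cai, Shu and Tian, in place of Hida's formula used in \cite{Br}. Their local root number conditions hold for the split quaternion algebra, because $\kappa\geq k$ and $c_l\geq\ord_lN$ at every non-split $l$. Their test vector is an eigenvector for $M_\infty^\times$ which is new for an admissible Eichler order of level $N$ meeting $M$ in $R_{c\ell^n}$. In the coordinates (\ref{embedding}) it is the translate of $\varphi$ by $g_{z_1}g_n$. (At a split $l\mid c$, the choice of $z_l$ orients the order so that the local period is a primitive Gauss sum.) The function $t\mapsto\xi(t)\varphi(g_{z_1}\rho(t)g_n)$ factors through $\Cl_n$, and the formula reads as follows.

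\begin{quoted}[{\cite[Theorem 1.8]{CST}}]
Let $\Sigma$ be the set of primes dividing $\gcd(N,c\ell)$, and let $(\,,)$ be the Petersson product on $\Gamma_0(N)$. For some integer $a$,
\[
L^{(\Sigma)}(\tfrac12,\hat\pi_f\otimes\xi)=\frac{2^a\pi^{k+1}}{\Gamma(k)\,c\ell^n\sqrt d}\cdot\frac{(f,f)}{(\delta_k^mf,\delta_k^mf)}\cdot\Bigl|\sum_{t\in\Cl_n}\xi(t)\varphi(g_{z_1}\rho(t)g_n)\Bigr|^2.
\]
\end{quoted}

The ratio of Petersson products equals $(4\pi)^{2m}\Gamma(k)/(\Gamma(k+m)\Gamma(m+1))$. The primes $l\mid N$ outside $\Sigma$ are split, and their Euler factors are $\PP$-units for large $n$. Indeed, a uniformizer at a split prime $\mathfrak l\nmid\ell$ has infinite order in $\Cl_\infty$ by Lemma \ref{classgroup}(1). So the $\ell$-part of the order of $\chi(\mathfrak l)$ tends to infinity with $n$. For a fixed $\PP$-integer $A$ it follows that
\begin{equation}\label{euler}
1-A\chi(\mathfrak l)\text{ is a $\PP$-unit for large $n$.}
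\end{equation}

Put $\lambda_1=\lambda|\cdot|_{M_\A}^{-k-m}$. Its values on $T$ lie in a number field and are units at all primes above $p$, and $\chi\lambda_1(t)=\xi(t)|\det\rho(t)|^{-\kappa/2}$. Using (\ref{lift}), we conclude that
\begin{equation}\label{period}
L^{\alg}(\chi)=(\text{a $\PP$-unit})\cdot P(\chi)\overline{P(\chi)},\qquad P(\chi):=\sum_{t\in\Cl_n}\chi\lambda_1(t)\,\delta_k^mf(x_n(t)).
\end{equation}

\begin{remark}\label{normalization}
In \cite{Br} the character $\xi$ is composed with complex conjugation, which does not change the L-function. For large $n$ the normalized value there differs from $L^{\alg}(\chi)$ by the following factors and their inverses:
\begin{itemize}
\item Gauss sums and character values at primes dividing $N\ell$, and powers of these primes;
\item powers of $a(l,f)$ for split $l\mid N$;
\item factors of the shape (\ref{euler}).
\end{itemize}
That normalization is defined only when these $a(l,f)$ are non-zero, and then $|a(l,f)|^2$ is a power of $l$. So all the factors are $\PP$-units.
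\end{remark}

\section{Linear independence of modular forms at CM points}\label{sec:indep}

In this section all test objects are in characteristic $p$. The following statement takes the place of the density theorem.

\begin{theorem}\label{indep}
Let $F_1,\dots,F_h\in\mathcal V$ and $y\in\A'^\times$. Let $\delta_1=1$, and let $\delta_2,\dots,\delta_h\in T$ have classes outside $\Cl^{\alg}$. Suppose that for infinitely many $n$ we have $\epsilon_M(\det g_n)=\epsilon_M(y)$ and
\[
\sum_{i=1}^hF_i(x_n(\delta_it))=0\qquad\text{for all }t\in T.
\]
Then $a(y,F_1)=0$.
\end{theorem}

We first prove a lemma about two curves.

\begin{lemma}\label{pair}
Let $Q>1$ be a power of a prime $r\neq p$, and let $\gamma=\diag(Q,1)\in G(\Q)\subset G(\A')$. Let $x,x'$ be test objects whose $j$-invariants are transcendental over $\F$. Suppose that a non-zero $\Phi\in\F[X,Y]$ satisfies $\Phi(j(x\gamma^\nu),j(x'\gamma^\nu))=0$ for all $\nu\in\Z$. Then $E(x)$ and $E(x')$ are isogenous.
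\end{lemma}

\begin{proof}
Since $j(x')$ is algebraic over $\F(j(x))$, by (I) we may work over the algebraic closure of $\F((q))$ and assume that
\[
j(x\gamma^{-\nu})=J(q^{Q^\nu})\quad(\nu\in\Z),\qquad\text{where }J(q)=q^{-1}+744+\cdots.
\]
Normalize the valuation by $\val q=1$. Over some finite extension $K$ of $\F((q))$, the curve $E(x')$ has good or split multiplicative reduction. Each $E(x'\gamma^\nu)$ is a quotient of it by a finite $r$-group.

Suppose the reduction is good. As the residue field is algebraically closed, all $r$-power torsion is rational over $K$, so $j(x'\gamma^\nu)\in K\smallsetminus\F$. Then $j(x\gamma^\nu)$ is a root of the non-zero polynomial $\Phi(X,j(x'\gamma^\nu))$, and has bounded degree over $K$. This is impossible for large $\nu$, since its valuation is $-Q^{-\nu}$.

So $E(x')$ is a Tate curve, with parameter $s_0$ say. The parameter $s_\nu$ of $E(x'\gamma^{-\nu})$ is a root of unity times $s_0^{r^{e_\nu}}$, for some $e_\nu\in\Z$. The series $\Psi(X,Y)=(XY)^{\deg\Phi}\Phi(J(X),J(Y))\in\F[[X,Y]]$ is non-zero, and
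\[
\Psi(q^{Q^\nu},s_\nu)=0.
\]
At least two terms of this sum have minimal valuation. Hence $\val(s_\nu)/Q^\nu$ is determined by one of the finitely many edges of the Newton polygon of $\Psi$. We restrict to an infinite set of $\nu>0$ on which this ratio has a constant value $\alpha\in\Q_{>0}$. On this set $r^{e_\nu}/Q^\nu$ is a constant $r^{e'}$. Write $s_0^{r^{e'}}=\zeta q^\alpha w$ with $\zeta\in\F^\times$ and $\val(w-1)>0$. Then
\[
s_\nu=\zeta_\nu\,q^{\alpha Q^\nu}w^{Q^\nu}\qquad\text{with }\zeta_\nu\in\F^\times.
\]

Collecting powers of $X$, write $\Psi(X,X^\alpha Y)=X^{\alpha_0}(\Psi_0(Y)+O(X^\varepsilon))$ with $0\neq\Psi_0\in\F[Y]$ and $\varepsilon>0$. Our equation gives
\[
\val\Psi_0(\zeta_\nu w^{Q^\nu})\geq\varepsilon Q^\nu.
\]
Since $p\nmid Q$, we have $\val(w^{Q^\nu}-1)=\val(w-1)$. So each linear factor of $\Psi_0$ contributes either $0$ or $\val(w-1)$ to the left side. Letting $\nu\to\infty$, we get $w=1$. As $\zeta$ is a root of unity, $s_0^B=q^A$ for some positive integers $A$ and $B$. The two Tate curves are therefore isogenous.
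\end{proof}

\begin{proof}[Proof of Theorem \ref{indep}]
Choose $N'$ prime to $p$ such that all $F_i$ are invariant under the principal congruence subgroup $\widehat\Gamma(N')\subset G(\widehat\Z')$. Choose a split prime $r\nmid p\ell NN'$. Changing $g_{n,r}$ within $G(\Z_r)$ does not affect the hypotheses, so we may assume that $\rho_r$ is diagonal. Choose $a\in M_r^\times$ with $\rho_r(a)=\diag(Q,1)$, where $Q>1$ is a power of $r$. After replacing $a$ by a power, we have $Q\equiv1\pmod{N'}$, and the class of $a$ lies in the closure of $\varpi^\Z$. With $\gamma$ as in Lemma \ref{pair},
\begin{equation}\label{shift}
x_n(ta^\nu)\in x_n(t)\gamma^\nu\,\widehat\Gamma(N')\qquad(\nu\in\Z).
\end{equation}

\emph{Step 1: passage to non-constant curves.} We have $\epsilon_M(y/\det g_n)=1$ and $p$ splits in $M$. By class field theory we can therefore choose $t_n\in T$ such that $y$ represents $\det x_n(t_n)=\Nm(t_n)\det g_n$.

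Fix a non-principal ultrafilter on our infinite set of $n$. The corresponding ultrapower of $\F$ is an algebraically closed extension of $\F$. The sequence $(x_n(\delta_it_n))_n$ defines a test object $X_i$ over it: take the ultraproduct of the Weierstrass equations, and of the given bases of the torsion of each order. This construction commutes with $j$, with the action of $G(\A')$ and with evaluation of the $F_i$, because these are given by morphisms of schemes of finite type over $\F$. Thus $\det X_1=y$, and (\ref{shift}) gives
\begin{equation}\label{generic}
\sum_{i=1}^hF_i(X_i\gamma^\nu)=0\qquad(\nu\in\Z).
\end{equation}
For different $n$ the curves $E(x_n(\delta_it_n))$ have different endomorphism rings. Hence $j_i:=j(X_i)$ is not in $\F$, and so it is transcendental.

\emph{Step 2: for each $i\geq2$, the elements $j_1$ and $j_i$ are algebraically independent over $\F$.} Otherwise $\Phi(j_1,j_i)=0$ for some non-zero $\Phi\in\F_p[X,Y]$. For all $n$ in a set belonging to the ultrafilter, the equation
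\[
\Phi\bigl(j(x_n(t)),j(x_n(\delta_it))\bigr)=0
\]
then holds at $t=t_n$. By (\ref{frob}) it holds on $t_n\varpi^\Z$. It therefore holds on $t_na^\Z$, since $a$ is a power of $\varpi$ in $\Cl_n$. Hence $\Phi(j(X_1\gamma^\nu),j(X_i\gamma^\nu))=0$ for all $\nu$, and Lemma \ref{pair} gives an isogeny $E(X_1)\to E(X_i)$. An isogeny is described by finitely many polynomial conditions. So for infinitely many $n$ there is an isogeny $E(x_n(t_n))\to E(x_n(\delta_it_n))$ of the same degree. This contradicts Lemma \ref{classgroup}(2).

\emph{Step 3: a Galois element that moves only the first curve.} Choose a model of each $E(X_i)$ over $\F(j_i)$. Let $K$ be a finitely generated extension of $\F(j_1,\dots,j_h)$ over which the differentials and the $N'$-torsion of all $X_i$ are rational. An automorphism $\tau$ of $\bar K/K$ sends $X_i$ to $X_iu_i(\tau)$ with $u_i(\tau)\in\widehat\Gamma(N')$. Let $\tau_i\in\SL_2(\Z_r)$ be the $r$-component of $u_i(\tau)$.

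By Igusa's theorem the $\tau_1$ form a subgroup of finite index in $\SL_2(\Z_r)$. For $i\geq2$, Step 2 shows that the $r$-power division fields of $E(X_1)$ and $E(X_i)$ over $\F(j_1,j_i)$ generate an extension with group $\SL_2(\Z_r)^2$. Since $K$ is finitely generated, the pairs $(\tau_1,\tau_i)$ form a subgroup of finite index in this group. So there is an automorphism $\tau^{(i)}$ with
\[
\tau^{(i)}_i=1,\qquad\tau^{(i)}_1=\diag(w_i,w_i^{-1}),\qquad w_i^2\neq1.
\]
Start with any $\tau$ such that $\tau_1=\nn(b)$ with $b\neq0$. For $i=2,\dots,h$ in turn, replace $\tau$ by $\tau^{(i)}\tau(\tau^{(i)})^{-1}\tau^{-1}$. This multiplies $b$ by $w_i^2-1$, makes $\tau_i$ trivial, and keeps trivial components trivial. We end with
\[
\tau_1=\nn(b),\quad0\neq b\in\Z_r,\qquad\tau_2=\dots=\tau_h=1.
\]

\emph{Step 4: conclusion.} Apply $\tau$ to (\ref{generic}). The terms with $i\geq2$ do not change, so neither does the first. Since $\gamma^{-\nu}\nn(b)\gamma^\nu=\nn(bQ^{-\nu})$, this says that
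\[
F_1(X_1\gamma^\nu\,\nn(bQ^{-\nu}))=F_1(X_1\gamma^\nu).
\]
As $Q$ is a positive element of $\Z_{(p)}^\times$, the idele $y$ also represents $\det(X_1\gamma^\nu)$. By (I) we may replace $X_1\gamma^\nu$ by $\Tate(y)$ in this identity. Then (\ref{unip}) gives $\ee_r(y_rbQ^{-\nu})\,a(y,F_1)=a(y,F_1)$. For large $\nu$ the factor on the left is a non-trivial root of unity of $r$-power order, so $a(y,F_1)=0$.
\end{proof}

\section{Non-vanishing of $L$-values modulo $p$}\label{sec:nv}

Theorem \ref{indep} separates the cosets of $\Delta^{\alg}$ in $\Delta$. It remains to understand the sum over $\Delta^{\alg}$ itself, which is a local question. For $l\neq p,\ell$ put
\[
W_l^\chi(y)=\sum_{u\in D_l}\xi(u)\,W_l(\diag(y,1)\rho_l(u))\qquad(y\in\Q_l^\times).
\]
This is $W_l(y)$ unless $l\mid cd$. For $y\in\A'^\times$ put $W^\chi(y)=\prod_{l\neq p,\ell}W_l^\chi(y_l)$.

\begin{lemma}\label{local}
For each $l\neq p,\ell$ there is $y\in\Z_l^\times$ with $W_l^\chi(y)\not\equiv0\pmod{\PP}$.
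\end{lemma}

\begin{proof}
We may assume that $l\mid cd$. The units $1+bz_l$, with $b\bmod l^{c_l}$, represent distinct classes of $D_l$. Further classes occur only for non-split $l$, and they have representatives $u=a+z_l$ with $a\in l\Z_l$. For such $u$ put $C=-l^{c_l}\Nm z_l$. Then
\[
\rho_l(u)^{-1}\,\nn(l^{-1})\,\rho_l(u)=1+\frac1{l\Nm u}\begin{pmatrix}aC&a^2\\-C^2&-aC\end{pmatrix}\in\widehat\Gamma_1(N).
\]
To see the inclusion, note that $\ord_l\Nm u=0$ and $\ord_lC=c_l\geq1$ for inert $l$, while $\ord_l\Nm u=1$ and $\ord_lC=c_l+1$ for ramified $l$. It follows that $W_l(\diag(y,1)\rho_l(u))$ equals $\ee_l(y/l)$ times itself, so it vanishes when $y$ is a unit. By (\ref{factor}) we are left with
\[
W_l^\chi(y)=S(y):=\sum_b\xi(1+bz_l)\,\ee_l(ybl^{-c_l})\qquad(y\in\Z_l^\times),
\]
where $b$ runs over the classes modulo $l^{c_l}$ for which $1+bz_l$ is a unit.

If $c_l=0$, then $S(y)=1$. If $l\mid c$ splits, then $S(y)$ is a root of unity times a primitive Gauss sum, and so it divides $l^{c_l}$. If $l\mid c$ is non-split, Fourier inversion and (\ref{nontrivial}) give
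\[
\sum_{y\bmod l^{c_l}}\bigl(1-\ee_l(-y/l)\bigr)S(y)=l^{c_l}\bigl(1-\lambda(1+l^{c_l-1}z_l)\bigr)\not\equiv0\pmod{\PP},
\]
and only units $y$ contribute to the left side.
\end{proof}

Let $\chi$ have level $n$. The map $b\mapsto\chi(1+bz_\ell)$ is an additive character of $\ell^{\lceil n/2\rceil}\Z_\ell$ with kernel $\ell^n\Z_\ell$. So it equals $\ee_\ell(-vb\ell^{-n})$ for some $v=v(\chi)\in\Z_\ell^\times$, which is well defined modulo $\ell^{\lfloor n/2\rfloor}$.

\begin{definition}\label{obstructed}
The character $\chi$ is \emph{obstructed at $\PP$} if $W^\chi(y)\equiv0\pmod{\PP}$ for every $y\in\A'^\times$ with $y_\ell=v(\chi)$ and $\epsilon_M(y)=\epsilon_M(\det g_n)$. It is \emph{unobstructed} if it is obstructed neither at $\PP$ nor at the complex conjugate prime $\bar{\PP}$.
\end{definition}

This condition depends only on the restriction of $\chi$ to the finite group $\Delta^{\alg}$ and on the sign $\epsilon_{M,\ell}(v)\,\epsilon_M(\det g_n)$.

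\begin{proof}[Proof of Theorem \ref{main}]
We show that, with finitely many exceptions, $P(\chi)\equiv0\pmod{\PP}$ if and only if $\chi$ is obstructed at $\PP$. Since $\PP$ is an arbitrary prime above $p$, the same then holds for $\bar{\PP}$, and part (2) follows from (\ref{period}).

We reduce all values modulo $\PP$. Choose $e$ so that $F$, the curve $E(x_0)$ and its differential are defined over $\F_{p^e}$. We also require this field to contain $\mu_{\ell^3}$, the values of $\lambda_1$ on $T$, and the values of all characters of $\Delta$. Put $s=\ord_\ell(p^e-1)\geq3$. By (\ref{katz}), $P(\chi)$ reduces to $u_0\sum_t\chi(t)H(t)$, where $H(t)=\lambda_1(t)F(x_n(t))$ is a function on $\Cl_n$.

By (\ref{frob}) we have $\sigma(H(t))=\lambda_1(\varpi)^{-1}H(\varpi t)$. So if $\sum_t\chi(t)H(t)$ vanishes, it also vanishes with $\chi$ replaced by any $\chi^{p^{e\nu}}$, $\nu\geq0$. The powers of $p^e$ are dense in $1+\ell^s\Z_\ell$, and $\chi$ is faithful on the cyclic $\ell$-group $\Gamma/U_n$. Hence the $\chi^{p^{e\nu}}$ are exactly the characters of $\Cl_n$ that agree with $\chi$ on the subgroup $\Delta\times U_{n-s}/U_n$. The index of this subgroup is a power of $\ell$. By orthogonality, $P(\chi)\equiv0$ if and only if
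\begin{equation}\label{coset}
\sum_{u\in\Delta\times U_{n-s}/U_n}\chi(u)H(tu)=0\qquad\text{for all }t\in T.
\end{equation}

Let $\delta_1=1,\delta_2,\dots,\delta_h\in T$ represent $\Delta/\Delta^{\alg}$. Represent $\Delta^{\alg}=\prod D_l$ by ideles $u=(u_l)$, and define $F_\chi\in\mathcal V$ by
\[
F_\chi(x)=\sum_{u\in\Delta^{\alg}}\ \sum_{b\in\Z_\ell/\ell^s\Z_\ell}\chi\lambda_1(u)\,\ee_\ell(-vb\ell^{-s})\,F\Bigl(x\,\nn(b\ell^{-s})\prod_l\rho_l(u_l)\Bigr).
\]
Applying (\ref{factor}) to the representatives $1+\ell^{n-s}bz_\ell$ of $U_{n-s}/U_n$, we can rewrite (\ref{coset}) as
\begin{equation}\label{relation}
\sum_{i=1}^h\chi\lambda_1(\delta_i)\,F_\chi(x_n(\delta_it))=0\qquad\text{for all }t\in T.
\end{equation}
Summing over $u$ and $b$ in (\ref{qexp}) gives
\begin{equation}\label{average}
F_\chi(\Tate(y))=\ell^s\sum_{\substack{0<\beta\in\Z_{(p)}\\ \beta y_\ell\in v+\ell^s\Z_\ell}}(\beta|y|)^{\kappa/2}\,W_p(\beta)\,W^\chi(\beta y)\,q^\beta.
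\end{equation}

Suppose that $\chi$ is obstructed at $\PP$. Since $p$ splits, $\epsilon_M$ is trivial on the image in $\A'^\times$ of every positive rational $\beta$. Since $s\geq3$, the character $\epsilon_{M,\ell}$ is constant on $v+\ell^s\Z_\ell$. So (\ref{average}) vanishes whenever $\epsilon_M(y)=\epsilon_M(\det g_n)$. Every $x_n(t)$ has such a determinant $y$, and so lies on the same irreducible component of the modular curve as $\Tate(y)$. Hence $F_\chi(x_n(t))=0$ for all $t$. Thus (\ref{relation}) holds, and $P(\chi)\equiv0$.

Conversely, suppose that $P(\chi)\equiv0$ for infinitely many $\chi$ that are not obstructed at $\PP$. Passing to an infinite subset, we may assume that $\chi|_\Delta$, the class of $v$ modulo $\ell^s$ and the sign $\epsilon_M(\det g_n)$ are constant. Then $F_\chi$ and the coefficients in (\ref{relation}) do not depend on $\chi$. By (\ref{average}) there is $y$ with $\epsilon_M(y)=\epsilon_M(\det g_n)$ and $a(y,F_\chi)\neq0$. But (\ref{relation}) holds for infinitely many $n$, which contradicts Theorem \ref{indep}. This proves part (2).

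For part (1), Lemma \ref{local} gives $y\in\widehat\Z'^\times$ with $y_\ell=v$ and $W^\chi(y)\not\equiv0$. Let $l$ be a prime as in (H). Multiplying $y_l$ by $l$ changes the sign of $\epsilon_M(y)$, and multiplies $W^\chi(y)$ by the $\PP$-unit $a(l,f)l^{-k/2}$. So $W^\chi$ is non-zero modulo $\PP$ at ideles of both signs, and $\chi$ is not obstructed at $\PP$. The same argument applies at $\bar{\PP}$, because $\overline{a(l,f)}=\psi(l)^{-1}a(l,f)$. Hence part (1) follows from part (2).
\end{proof}

\begin{remark}\label{automatic}
Condition (H) holds whenever some prime factor of $d$ does not divide $N$. This follows from the \v Cebotarev argument used in \cite{Sun} and \cite{Br}. Such a prime ramifies in $M$, but not in the field cut out by the Galois representation of $f$ modulo $\PP$. So infinitely many primes $l$ are inert in $M$ and split completely in that field. They satisfy $a(l,f)\equiv2\not\equiv0\pmod{\PP}$.
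\end{remark}

\end{document}
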